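# The Hepp bound does not determine φ⁴ periods, but spanning-tree partitions do

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panzer conjectured that two primitive φ⁴ graphs have equal Feynman periods if and only if they have equal Hepp bounds. We disprove this with an explicit pair of 35-loop graphs. The ratio of two periods with the same Hepp bound and loop order can even be exponentially large in the loop order. In contrast, we prove that the numbers of partitions into spanning trees, which form the Martin sequence, determine both the period and the Hepp bound. No computer calculation is used.

## 1. Introduction

Let $G$ be a connected graph with $n$ vertices and $N$ edges. For a set $\gamma$ of edges, let $\operatorname{rk}\gamma$ be $n$ minus the number of components of $(V(G),\gamma)$, and put $\omega(\gamma)=2\operatorname{rk}\gamma-|\gamma|$. The graph is *primitive* if $\omega(E(G))=0$ and $\omega(\gamma)>0$ for all nonempty proper $\gamma$. A *φ⁴ graph* is a primitive graph with all degrees at most 4.

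With $T$ ranging over spanning trees, put
$$\Psi=\sum_T\prod_{e\notin T}x_e,\qquad \Psi^{\rm tr}=\max_T\prod_{e\notin T}x_e .$$
The *period* and the *Hepp bound* of a primitive graph are
$$P(G)=\int_{\mathbb R_+^{N-1}}\frac{dx_1\cdots dx_{N-1}}{\Psi^2}\bigg|_{x_N=1},\qquad 
H(G)=\int_{\mathbb R_+^{N-1}}\frac{dx_1\cdots dx_{N-1}}{(\Psi^{\rm tr})^2}\bigg|_{x_N=1}.$$

**Conjecture** (Panzer [P, Conjecture 1.2]; also [S2, Conjecture 3.2]). *Two φ⁴ graphs have equal periods if and only if they have equal Hepp bounds.*

### Previous results

Panzer [P] proved that $H$ respects the completion, product, duality, twist and Fourier-split identities of $P$. He computed $H$ for all φ⁴ graphs through 11 loops, and found the conjecture consistent with more than a thousand known periods. Borinsky and Schnetz [BS, §1.6] found by computation that the analogue for six-dimensional φ³ theory fails. The φ⁴ statement is still quoted as a conjecture in 2026 [S4, §5].

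Panzer and Yeats [PY] introduced the *Martin sequence*, recalled in §2. They conjectured that it too is equal for two graphs exactly when their periods are equal [PY, Conjecture 1.10]. They announce forthcoming work of Brown and Panzer showing that it determines $P$ and $H$, and the period has been recovered from it in examples (see [S3]). I know of no published general proof.

### Results

**Theorem 1.** *The graphs $G_0,G_1$ of §3 are φ⁴ graphs with 36 vertices and 35 loops, and*
$$H(G_0)=H(G_1),\qquad P(G_0)>P(G_1).$$
*Hence Panzer's conjecture is false.*

The two graphs in fact have the same Derksen $\mathcal G$-invariant. By [DF], no valuative matroid invariant determines φ⁴ periods.

**Corollary 2.** *There is $c>1$ such that for every $k\ge1$ there are $k+1$ φ⁴ graphs with $34k+1$ loops and equal Hepp bounds, whose periods form a geometric progression with ratio $c$.*

**Theorem 3.** *Completed primitive graphs with equal Martin sequences have equal periods and equal Hepp bounds.*

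Theorem 1 and Corollary 2 are the main new results. Theorem 3 is the statement announced in [PY], proved here independently, and it gives one direction of their conjecture. Together the theorems show that the Martin sequence is a strictly finer invariant than the Hepp bound. We do not decide whether equal periods force equal Hepp bounds or equal Martin sequences.

### Method

Yeats [Y] compared the $c_2$ invariants of two graphs in two steps. She first turned the invariant into a polynomial coefficient that counts edge partitions into trees and forests. She then sorted these by how they partition a few marked vertices, and matched them by involutions, one of which is steered by an "outsider" vertex.

We use an involution resembling the second step to match Hepp sectors in §4, together with the rotors that Tutte [T] used to construct graphs with equal Tutte polynomials. Section 7 is a real-analytic counterpart of the first step. To separate the periods, §5 writes their difference as a nonzero sum of squares, in the spirit of reflection positivity.

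## 2. Quoted facts

A 4-regular graph $K$ with at least three vertices is *completed primitive* if it is 4-edge-connected and every edge cut with at least two vertices on each side has at least six edges.

**(F1)** [S1, Proposition 2.6, Theorem 2.7] The graph $G=K-v$ is primitive if and only if $K$ is completed primitive. In that case, for any labelling of the vertices of $G$ and any unit vector $\xi\in\mathbb R^4$,
$$P(G)=\pi^{-2(n-2)}\int_{(\mathbb R^4)^{n-2}} I_G(0,\xi,x_3,\dots,x_n)\,dx_3\cdots dx_n<\infty,$$
where $I_G(x)=\prod_{pq\in E(G)}|x_p-x_q|^{-2}$. We call the factors of $I_G$ *propagators*.

**(F2)** [P, §2.1] For an ordering $\sigma$ of the edges, let $\sigma_k$ be the set of the first $k$ edges. Then
$$H(G)=\sum_\sigma\prod_{k=1}^{N-1}\omega(\sigma_k)^{-1}.$$

**(F3)** [S1, Theorems 2.7, 2.10], [P, Theorem 1.1] The numbers $P(K-v)$ and $H(K-v)$ do not depend on $v$, and we denote them by $P(K)$ and $H(K)$. Glue two completed primitive graphs $K',K''$ along triangles and delete the triangle edges. The result is completed primitive, with period $P(K')P(K'')$ and Hepp bound $\frac12H(K')H(K'')$.

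**(F4)** [PY, Theorem 1.3] Replace each edge of $K-v$ by $r$ parallel edges. The $r$-th term $\mathsf M_r$ of the Martin sequence of $K$ is the number of unordered partitions of the resulting edge set into $2r$ spanning trees.

## 3. The two graphs

Indices $i,j\in\{1,2,3\}$ are read modulo 3. Let $\tau(i)=-i$, so that $\tau$ swaps 1 and 2.

Let $B$ have vertices $t_1,t_2,t_3,y,z,w$ and the eight edges
$$yz,\quad yw,\quad zw,\quad yt_1,\quad yt_2,\quad zt_1,\quad wt_2,\quad zt_3 .$$
Let $B^\tau$ be $B$ with $t_1$ and $t_2$ interchanged.

Let $R$ have vertices $t_i,u_i,v_i,a_i,b_i$ and the eighteen edges
$$t_iu_i,\quad t_iv_i,\quad u_iv_i,\quad u_iv_{i+1},\quad u_ia_i,\quad v_ib_i .$$

Put $L=B\cup R$ and $L^\tau=B^\tau\cup R$. For $X,X'\in\{L,L^\tau\}$, form $X*X'$ from disjoint copies of $X$ and $X'$, the second with primed vertices, by adding the eighteen *joining edges* $a_ia'_j$ and $b_ib'_j$. These form two copies of $K_{3,3}$. Define
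$$G_0=L*L,\qquad G_1=L^\tau*L .$$
Each has 36 vertices and 70 edges. The vertices $t_3,w,t_3',w'$ have degree 3, and all others have degree 4. Joining those four vertices to a new vertex $\infty$ gives 4-regular graphs $K_0,K_1$.

The map $t_i\mapsto t_{-i}$, $u_i\leftrightarrow v_{-i}$, $a_i\leftrightarrow b_{-i}$ preserves $R$ and takes $L$ to $L^\tau$. Applying it to both halves gives
$$L^\tau*L^\tau\cong G_0. \tag{1}$$

**Lemma 4.** *$K_0$ and $K_1$ are completed primitive.*

*Proof.* Let $K$ be either graph. All its edge cuts have even size. Suppose it has a cut with at most four edges and at least two vertices on each side. If some vertex meets three or more cut edges, moving it to the other side gives a cut with at most two edges. In either case we obtain a nonconstant red/blue colouring with at most four cut edges, and at most two at each vertex.

A nonconstant colouring of $K_{3,3}$ either cuts all three edges at one vertex or cuts at least four edges. For our two copies of $K_{3,3}$, the first case is excluded. So is the second, because $K$ stays connected when the nine edges of one copy are removed, so a fifth edge would be cut. Thus both copies are monochromatic. They are linked by six edge-disjoint paths, namely $a_iu_iv_ib_i$ in both halves. So they have the same colour, say red.

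In either half, the vertices $u_i,v_i$ form a hexagon. Suppose $k\ge1$ of them are blue. They send $k$ cut edges to the $a_i,b_i$, so $k\le4$. At least two hexagon edges are then cut, so $k\le2$. If $k=1$, the blue vertex meets three cut edges. If $k=2$, all four cut edges are accounted for, yet the hexagon vertices are also connected to each other through the $t_i$ and $y,z,w$. Both cases are impossible.

So the blue set $S$ lies among
$$y,\ z,\ w,\ y',\ z',\ w',\ \infty,\ t_1,\ t_2,\ t_3,\ t_1',\ t_2',\ t_3' .$$
Each vertex in this list has at most two neighbours earlier in the list. Also $|S|\ge2$, since a lone blue vertex would meet four cut edges. Hence $S$ spans at most $2|S|-3$ edges, and at least $4|S|-2(2|S|-3)=6$ edges leave it. This is a contradiction. ∎

By (F1), $G_0$ and $G_1$ are φ⁴ graphs.

## 4. The Hepp bounds are equal

Write $G_0=A\cup B$ and $G_1=A\cup B^\tau$, where $A$ consists of $R$, the joining edges and the primed half. The graph $A$ is connected and meets $B$ only in $t_1,t_2,t_3$. It has an automorphism $\rho$ that sends $i$ to $i+1$ in the unprimed copy of $R$ and fixes every primed vertex. We identify the edges of $B$ with the corresponding edges of $B^\tau$.

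For $\alpha\subseteq E(A)$, let $\pi(\alpha)$ be the partition of $\{1,2,3\}$ recording which $t_i$ are connected by $\alpha$. Let $c(\alpha)$ count the components of $(V(A),\alpha)$ that contain no $t_i$. Define $\pi(\beta)$ and $c(\beta)$ likewise for $\beta\subseteq E(B)$. The number of components of $\alpha\cup\beta$ is
$$\begin{aligned}
&c(\alpha)+c(\beta)+|\pi(\alpha)\vee\pi(\beta)| &&\text{in }G_0,\\
&c(\alpha)+c(\beta)+|\pi(\alpha)\vee\tau\pi(\beta)| &&\text{in }G_1,
\end{aligned}\tag{2}$$
where $\vee$ is the join of partitions and $|\cdot|$ counts blocks.

Let $\sigma$ be an ordering of all the edges, and add the edges of $A$ in this order. The partition $\pi(\alpha)$ goes from three blocks to one, and each edge merges at most two blocks. So it passes through exactly one two-block partition $\{k\},\{k+1,k+2\}$. Call $k$ the *outsider* of $\sigma$.

Choose $j$ with $k+j\equiv\tau(k)\pmod 3$. Define $\iota(\sigma)$ by replacing each edge of $A$, in its place in the ordering, by its image under $\rho^j$. The outsider of $\iota(\sigma)$ is $\tau(k)$, and the corresponding shift is $-j$. Hence $\iota$ is an involution.

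Let $\alpha\cup\beta$ be an initial segment of $\sigma$. The corresponding segment of $\iota(\sigma)$ is $\rho^j\alpha\cup\beta$. The maps $\rho^j$ and $\tau$ agree on all three partitions that can occur as $\pi(\alpha)$. Therefore
$$c(\rho^j\alpha)=c(\alpha),\qquad \pi(\rho^j\alpha)\vee\tau\pi(\beta)=\tau\big(\pi(\alpha)\vee\pi(\beta)\big).$$
By (2), the initial segments of $\sigma$ in $G_0$ have the same ranks as those of $\iota(\sigma)$ in $G_1$.

The multiset of these rank sequences is Derksen's $\mathcal G$-invariant, so it agrees for the two graphs. By (F2), $H(G_0)=H(G_1)$.

## 5. The periods are different

We use the same letter for a vertex and its position in $\mathbb R^4$, and write $a=(a_1,a_2,a_3)$ and so on. For a function $g$ of two triples, $\operatorname{Sym}g$ is the sum of $g$ over the 36 ways of permuting each triple separately. The letter $C$ denotes positive constants.

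Let $F(a,b)$ be the integral of the product of the propagators of $L$ over its twelve other vertices. Define $F^\tau$ from $L^\tau$ in the same way.

### 5.1 The difference is a sum of squares

Put $k(a,a')=\prod_{i,j}(1+|a_i-a'_j|^2)^{-1}$ and
$$\langle g,g'\rangle=\int g(a,b)\,g'(a',b')\,k(a,a')\,k(b,b')\,da\,db\,da'\,db' .$$

**Lemma 5.** *If $g$ is real and $\langle|g|,|g|\rangle<\infty$, then $\langle g,g\rangle\ge0$. Equality forces $\operatorname{Sym}g=0$ almost everywhere.*

*Proof.* For $x\in\mathbb R^4$ put
$$\hat x=\frac{(|x|^2+\tfrac14,\;x)}{|x|^2+\tfrac34}\in\mathbb R^5 .$$
Direct expansion gives
$$1+|x-x'|^2=2\big(|x|^2+\tfrac34\big)\big(|x'|^2+\tfrac34\big)(1-\hat x\cdot\hat x').$$
This identity and $|x|^2+\frac14\ge|x|$ give $0\le\hat x\cdot\hat x'<1$. The map $x\mapsto\hat x$ is a homeomorphism onto a subset of the unit ball.

Let $p_m(a)=\sum_i\hat a_i^{\otimes m}$. Since $(1-t)^{-1}=\exp\sum_{m\ge1}t^m/m$, we have
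$$k(a,a')k(b,b')=W(a,b)W(a',b')\exp\sum_{m\ge1}\frac{p_m(a)\cdot p_m(a')+p_m(b)\cdot p_m(b')}{m},$$
where $W>0$ is symmetric in each triple.

Expand the exponential as $\sum_\Gamma c_\Gamma\,\Gamma(a,b)\cdot\Gamma(a',b')$. Here $\Gamma$ runs over the tensor monomials in the $p_m(a)$ and $p_m(b)$, and every $c_\Gamma$ is positive. Each term is pointwise nonnegative. The term $\Gamma=1$ shows that $gW\in L^1$. Dominated convergence gives
$$\langle g,g\rangle=\sum_\Gamma c_\Gamma\Big\|\int gW\,\Gamma\Big\|^2\ge0 .$$

If this vanishes, $gW$ annihilates the algebra generated by the coordinates of the $p_m(a)$ and $p_m(b)$. A finite multiset of points is determined by its moments. So this algebra separates the $S_3\times S_3$-orbits of six points of the closed unit ball. By Stone–Weierstrass it is dense in the continuous invariant functions. Hence $W\operatorname{Sym}g=0$ almost everywhere. ∎

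**Proposition 6.** *The functions $F,F^\tau$ are finite almost everywhere, and $P(G_0)\ge P(G_1)$. Equality forces $\operatorname{Sym}(F-F^\tau)=0$ almost everywhere.*

*Proof.* We fix translations and dilations in a way that treats the two halves alike. Let $J$ be the set of joining edges. For $x\in(\mathbb R^4)^{36}$ put
$$\Pi(x)=\prod_{pq\in J}\frac{|x_p-x_q|^2}{1+|x_p-x_q|^2},$$
$$\theta(x)=\Pi(x)\int_0^\infty\Big(\frac{4s}{\pi}\Big)^2e^{-s}\sum_{pq\in J}e^{-2s|x_p|^2-2s|x_q|^2}\,ds .$$
Write $x+m$ for the translate of all vertices by $m\in\mathbb R^4$. A Gaussian integration gives
$$\int\theta(x+m)\,dm=\Pi(x)\sum_{pq\in J}\frac1{1+|x_p-x_q|^2}=\frac12\,\frac{d}{d\lambda}\Pi(\lambda x)\Big|_{\lambda=1}.$$
For almost every $x$, $\Pi(\lambda x)$ increases from 0 to 1 as $\lambda$ runs over $(0,\infty)$. Thus
$$\int_0^\infty\frac{d\lambda}\lambda\int\theta(\lambda x+m)\,dm=\frac12 .$$

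Let $G=X*X'$. The function $I_G$ is invariant under Euclidean motions and homogeneous of degree $-4\cdot35$. Substitute $x=m+\lambda(0,\xi,x_3,\dots,x_{36})$ with $\xi\in S^3$. By (F1),
$$\int I_G\,\theta\,dx=C\,P(G),$$
with $C$ independent of $X,X'$.

Put $\chi_s(a)=\sum_ie^{-2s|a_i|^2}$ and
$$Q(g,g')=\int_0^\infty\Big(\frac{4s}{\pi}\Big)^2e^{-s}\Big(\langle\chi_s(a)g,\chi_s(a)g'\rangle+\langle\chi_s(b)g,\chi_s(b)g'\rangle\Big)\,ds .$$
The factor $\Pi$ turns the joining propagators into $k(a,a')k(b,b')$. The sum over $J$ in $\theta$ equals $\chi_s(a)\chi_s(a')+\chi_s(b)\chi_s(b')$. By Tonelli's theorem and (1),
$$Q(F,F)=Q(F^\tau,F^\tau)=C\,P(G_0),\qquad Q(F^\tau,F)=C\,P(G_1).$$
These are finite, so $F$ and $F^\tau$ are finite almost everywhere. Moreover
$$Q(F-F^\tau,F-F^\tau)=2C\big(P(G_0)-P(G_1)\big),$$
with absolute convergence. Now apply Lemma 5 for almost every $s$, noting that $\chi_s$ is positive and symmetric. ∎

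### 5.2 The integral of $B$ has a nonzero alternating part

Let $f(t_1,t_2,t_3)$ be the integral over $y,z,w$ of the product of the propagators of $B$. It is invariant under Euclidean motions and homogeneous of degree $-4$. Put
$$\varphi(t_1,t_2,t_3)=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,f(t_{\sigma1},t_{\sigma2},t_{\sigma3}).$$

**Lemma 7.** *We have*
$$f(t_1,t_2,t_3)\le C\,|t_1-t_2|^{-8/3}\,|t_1-t_3|^{-2/3}\,|t_2-t_3|^{-2/3},\tag{3}$$
*and $\varphi$ is nonzero on a nonempty open set.*

*Proof.* By scaling, for $0<\alpha,\beta<4$ with $\alpha+\beta>4$,
$$\int_{\mathbb R^4}|x-p|^{-\alpha}|x-q|^{-\beta}dx=C|p-q|^{4-\alpha-\beta}.\tag{4}$$

*Step 1: estimates.* Fix $t_1=0$ and $t_2=\xi$, a unit vector. The propagators other than that of $zt_3$ have product
$$\kappa(y,z,w)=\big(|y|\,|y-\xi|\,|z|\,|w-\xi|\,|y-z|\,|y-w|\,|z-w|\big)^{-2}.$$
With $\mu(z)=\int\kappa\,dy\,dw$, we have
$$U(x):=f(0,\xi,x)=\int\mu(z)\,|x-z|^{-2}dz .$$
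Hölder's inequality with three equal exponents, and (4) with $\alpha=\beta=3$, give
$$\int\frac{dw}{|w-y|^2|w-z|^2|w-\xi|^2}\le C\big(|y-z|\,|y-\xi|\,|z-\xi|\big)^{-2/3}.$$
Therefore
$$\mu(z)\le C|z|^{-2}|z-\xi|^{-2/3}\int|y|^{-2}|y-\xi|^{-8/3}|y-z|^{-8/3}dy .$$
The last integral is locally bounded for $z\ne0,\xi$. By (4) it is $O(|z|^{-2/3})$ near $0$ and $O(|z-\xi|^{-4/3})$ near $\xi$. At infinity it is $O(|z|^{-8/3})$: the factor $|y|^{-2}|y-\xi|^{-8/3}$ is integrable, and the ball $|y-z|<|z|/2$ contributes $O(|z|^{-10/3})$. Thus
$$\mu(z)=\begin{cases}O(|z|^{-8/3})&z\to0,\\ O(|z-\xi|^{-2})&z\to\xi,\\ O(|z|^{-16/3})&z\to\infty.\end{cases}$$

So the moments $\mu_0=\int\mu$ and $\int z\,\mu(z)\,dz=\mu_1\xi$ converge absolutely. The second is parallel to $\xi$ by rotational symmetry. Taylor-expand $|x-z|^{-2}$ on $|z|<|x|/2$, with remainder $O(|z|^2|x|^{-4})$, and use the decay of $\mu$ elsewhere. This gives
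$$U(x)=\frac{\mu_0}{|x|^2}+\frac{2\mu_1\,x\cdot\xi}{|x|^4}+O(|x|^{-10/3})\qquad(x\to\infty).\tag{5}$$

At each of $0$ and $\xi$, $\mu$ has a singularity of order at most $8/3$. By (4), $U$ has one of order at most $2/3$. Together with (5), this gives $U(x)\le C|x|^{-2/3}|x-\xi|^{-2/3}$ for all $x$. Rescaling yields (3).

*Step 2: the leading term of $\varphi$.* Consider $\varphi(0,\xi,x)$ as $x\to\infty$. By (3), the four terms with $x$ in the first or second slot are $O(|x|^{-10/3})$. The other two give $U(x)-U(\xi-x)$. By (5),
$$\varphi(0,\xi,x)=-2(\mu_0-2\mu_1)\frac{x\cdot\xi}{|x|^4}+O(|x|^{-10/3}).\tag{6}$$

*Step 3: $\mu_0>2\mu_1$.* The substitution $(y,z,w)\mapsto(\xi-y,\xi-w,\xi-z)$ preserves $\kappa$. Hence $\int (w\cdot\xi)\,\kappa=\mu_0-\mu_1$, and
$$\mu_0-2\mu_1=\int\big((w-z)\cdot\xi\big)\,\kappa\;dy\,dz\,dw ,$$
with absolute convergence.

Write each of the seven propagators as $|x|^{-2}=\int_0^\infty e^{-\alpha|x|^2}d\alpha$. For fixed weights $\alpha_e>0$ we get a Gaussian in $(y,z,w)$ with mean $(h_y\xi,h_z\xi,h_w\xi)$. Here $h_{t_1}=0$, $h_{t_2}=1$, and each of $h_y,h_z,h_w$ is the $\alpha$-weighted average of the values at its neighbours in $B-t_3$. All three lie in $(0,1)$ by the maximum principle.

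Suppose $h_z\ge h_w$. The neighbours of $z$ are $t_1,w,y$, which forces $h_y>h_z$. The neighbours of $w$ are $t_2,z,y$, which forces $h_y<h_w$. This is a contradiction. So $h_w>h_z$ for all weights, and $\mu_0-2\mu_1>0$.

By (6), $\varphi(0,\xi,x)\ne0$ for all large $x$ with $x\cdot\xi>|x|/2$. Applying similarities gives an open set of triples on which $\varphi\neq0$. ∎

### 5.3 The alternating part survives the integration over $R$

Write $D_p(t)=|t-p|^{-2}$ and $[p,q]=|p-q|^2$.

**Lemma 8.** *Let $h$ be measurable on $(\mathbb R^4)^m$. If $\int h(t)\prod_iD_{p_i}(t_i)\,dt$ converges absolutely and vanishes for almost every $(p_1,\dots,p_m)$, then $h=0$ almost everywhere.*

*Proof.* Absolute convergence at one point gives $\int|h|\prod_i(1+|t_i|)^{-2}dt<\infty$. For $g\in C_c^\infty(\mathbb R^4)$,
$$\int|\Delta g(p)|D_p(t)\,dp\le C(1+|t|)^{-2},\qquad \int\Delta g(p)\,D_p(t)\,dp=-4\pi^2g(t).$$
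Integrate the hypothesis against $\prod_i\Delta g_i(p_i)$. By Fubini's theorem, $\int h\prod_ig_i(t_i)\,dt=0$ for all test functions $g_i$. ∎

**Proposition 9.** *$\operatorname{Sym}(F-F^\tau)$ is not zero almost everywhere.*

*Proof.* Put
$$\Lambda(g_1,g_2,g_3)=\int f(t)\,g_1(t_1)g_2(t_2)g_3(t_3)\,dt,$$
and define the alternating form $\Phi$ in the same way with $\varphi$ in place of $f$. By (3), Hölder's inequality in $t_3$, and (4),
$$\int f\,|g_3(t_3)|\,dt_3\le C\|g_3\|_{4/3}\,|t_1-t_2|^{-3}.$$
The Hardy–Littlewood–Sobolev inequality then gives
$$\Lambda(|g_1|,|g_2|,|g_3|)\le C\|g_1\|_{8/5}\|g_2\|_{8/5}\|g_3\|_{4/3}.$$
For $p\ne q$ and $1<r<2$, the function $D_pD_q$ lies in $L^r$ and depends continuously on $(p,q)$. So all values of $\Lambda$ and $\Phi$ below converge absolutely and are continuous on the set where $u_i\ne v_j$ for all $i,j$.

By the definition of $R$,
$$F(a,b)=\int Z(u,v)\prod_iD_{a_i}(u_i)D_{b_i}(v_i)\,du\,dv,$$
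where
$$Z(u,v)=\frac{\prod_i[u_i,v_{i-1}]}{\prod_{i,j}[u_i,v_j]}\;\Lambda(D_{u_1}D_{v_1},D_{u_2}D_{v_2},D_{u_3}D_{v_3}).$$
The same holds for $F^\tau$ with $Z^\tau$, in which the first two arguments of $\Lambda$ are swapped.

Suppose $\operatorname{Sym}(F-F^\tau)=0$ almost everywhere. By Lemma 8 and continuity, $\operatorname{Sym}(Z-Z^\tau)=0$ whenever all $u_i\neq v_j$.

Write the 36 terms of $\operatorname{Sym}$ as the substitutions $u_i\to u_{\sigma i}$, $v_i\to v_{\pi\sigma i}$, with $\sigma,\pi\in S_3$. The denominator of $Z$ is unchanged. We have $\sigma(i-1)=\sigma(i)-1$ for even $\sigma$, and $\sigma(i-1)=\sigma(i)+1$ for odd $\sigma$. Summing over $\sigma$ therefore gives
$$\sum_{\pi\in S_3}\Big(\prod_j[u_j,v_{\pi(j-1)}]-\prod_j[u_j,v_{\pi(j+1)}]\Big)\,
\Phi(D_{u_1}D_{v_{\pi1}},D_{u_2}D_{v_{\pi2}},D_{u_3}D_{v_{\pi3}})=0 .$$

Set $u=(p,p,p')$ and $v=(q,q,q')$. The two terms with $\pi(3)=3$ vanish, because $\Phi$ has two equal arguments. In the other four terms, $(v_{\pi1},v_{\pi2},v_{\pi3})$ is $(q,q',q)$ or $(q',q,q)$. Passing from one to the other changes the sign of both the bracket and $\Phi$, so these four terms are equal. Hence
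$$4\,[p,q]\,\Big([p,q][p',q']-[p,q'][p',q]\Big)\,\Phi(D_pD_q,\;D_pD_{q'},\;D_{p'}D_q)=0 .$$

For fixed $p\ne q$, the middle factor is a nonzero polynomial in $(p',q')$. So the last factor vanishes for almost every $(p',q')$. Lemma 8 in the variables $(q',p')$ gives
$$\int\varphi(t_1,t_2,t_3)\,D_p(t_1)D_q(t_1)\,dt_1=0\quad\text{for almost every }(t_2,t_3).$$
Now fix $p$. By Fubini's theorem, for almost every $(t_2,t_3)$ this holds, with absolute convergence, for almost every $q$. Lemma 8 in the variable $q$ gives $\varphi=0$ almost everywhere. This contradicts Lemma 7. ∎

Propositions 6 and 9 give $P(G_0)>P(G_1)$. With §§3–4, this proves **Theorem 1**. ∎

## 6. Proof of Corollary 2

Both $K_0$ and $K_1$ contain the disjoint triangles $t_1u_1v_1$ and $t_2u_2v_2$. For $0\le j\le k$, line up $j$ copies of $K_0$ and $k-j$ copies of $K_1$. Glue the second triangle of each copy to the first triangle of the next, as in (F3).

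The result is completed primitive with $34k+3$ vertices. Deleting a vertex gives a φ⁴ graph with $34k+1$ loops. Its Hepp bound is $2^{1-k}H(G_0)^k$, and its period is $P(G_0)^jP(G_1)^{k-j}$. Take $c=P(G_0)/P(G_1)$. ∎

## 7. Proof of Theorem 3

Let $G=K-v$ have $N$ edges, and put $d=N-1$. Let $m_r$ be the coefficient of $(x_1\cdots x_N)^r$ in $\Psi^{2r}$. It counts the ordered $2r$-tuples of spanning trees that cover each edge exactly $r$ times. By (F4),
$$\mathsf M_r=\frac{(r!)^N}{(2r)!}\,m_r.\tag{7}$$

For $y\in\mathbb R^d$ put
$$S(y)=2\log\Psi(e^{y_1},\dots,e^{y_d},1)-\sum_jy_j,\qquad\text{so that}\quad P(G)=\int_{\mathbb R^d}e^{-S}dy .$$
We show that the Martin sequence determines the volume of every sublevel set of $S$.

**Step 1: a unique saddle point.** A primitive graph has no cut vertex. Otherwise its edges would split into two nonempty sets with $\omega(\gamma)+\omega(\gamma')=0$. So any two edges lie on a common cycle, and some two spanning trees differ exactly by exchanging those edges. Hence every standard basis vector of $\mathbb Z^d$ is a difference of two exponent vectors of $\Psi|_{x_N=1}$.

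The Hessian of $S$ is twice the covariance matrix of these exponent vectors under positive weights. It is therefore positive definite. The sublevel sets of $S$ are convex and have finite volume, since $P(G)<\infty$, so they are bounded. Thus $S$ has a unique critical point $y_*$, which is its minimum. Put
$$S_*=S(y_*),\qquad g(y)=S(y_*+y)-S_* .$$
The same fact about exponent vectors shows that $|\Psi(e^{y_*+i\vartheta},1)|$, for $\vartheta\in[-\pi,\pi]^d$, is maximal only at $\vartheta=0$.

**Step 2: two expansions with the same coefficients.** Let $\mathcal A$ be the Hessian of $g$ at 0, and let $g_3$ be $g$ minus its quadratic part. Laplace's method, in the form valid for complex phases [H, Theorem 7.7.5], gives
$$\int e^{-sg}dy\sim\sum_{k\ge0}\beta_k\,s^{-d/2-k}\qquad(s\to\infty),\tag{8}$$
where
$$\beta_k=\frac{(2\pi)^{d/2}}{\sqrt{\det\mathcal A}}\sum_{\substack{l-j=k\\2l\ge3j\ge0}}\frac{(-1)^j}{2^l\,j!\,l!}\Big((\partial^{\mathsf T}\mathcal A^{-1}\partial)^l g_3^{\,j}\Big)(0).$$

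By homogeneity of $\Psi$, $m_r$ is the constant term of $e^{rS}$, viewed as a Laurent polynomial in the $e^{y_j}$. So
$$m_r=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{rS(y_*+i\vartheta)}d\vartheta .$$
By Step 1, only a neighbourhood of $\vartheta=0$ contributes, up to an exponentially small relative error. There the integrand is $e^{rS_*}e^{-r\tilde g(\vartheta)}$, with $\tilde g(\vartheta)=-g(i\vartheta)$.

The function $\tilde g$ also has Hessian $\mathcal A$, and $\operatorname{Re}\tilde g\ge0$. Replacing $g_3(y)$ by $-g_3(i\vartheta)$ multiplies the $(j,l)$ term above by $(-1)^ji^{2l}=(-1)^k$. Therefore
$$m_r\sim(2\pi)^{-d}e^{rS_*}\sum_{k\ge0}(-1)^k\beta_k\,r^{-d/2-k},\qquad\beta_0>0.\tag{9}$$

By (7) and (9), $\log\mathsf M_r/(r\log r)\to N-2$. So the Martin sequence determines $N$, and then every $m_r$. By (9) it determines $S_*$ and every $\beta_k$.

**Step 3: analytic continuation.** Let $V(t)=\operatorname{vol}\{g\le t\}$. By the analytic Morse lemma, $g=|u|^2$ in suitable real-analytic coordinates near 0. Integrating the Jacobian over the ball $|u|^2\le t$ gives a convergent series
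$$V(t)=t^{d/2}\sum_{k\ge0}\nu_kt^k$$
for small $t>0$. Since $\int e^{-sg}dy=s\int_0^\infty e^{-st}V(t)\,dt$, Watson's lemma and (8) give
$$\beta_k=\Gamma(d/2+k+1)\,\nu_k .$$
So the Martin sequence determines $V(t)$ for small $t$.

For $\eta\in S^{d-1}$ and $t>0$, let $\ell(t,\eta)>0$ be the unique solution of $g(\ell\eta)=t$. The radial derivative of $g$ is positive away from 0, so $\ell$ is real-analytic by the implicit function theorem. Hence
$$V(t)=\frac1d\int_{S^{d-1}}\ell(t,\eta)^d\,d\eta$$
is real-analytic on $(0,\infty)$. The Martin sequence therefore determines $V(t)$ for all $t>0$.

**Step 4: recovering $P$ and $H$.** The period is
$$P(G)=e^{-S_*}\int_0^\infty e^{-t}V(t)\,dt .$$

Define $S^{\rm tr}$ like $S$, with $\Psi^{\rm tr}$ in place of $\Psi$. It is positively homogeneous of degree 1, and $S-S^{\rm tr}$ is bounded. Thus
$$H(G)=\int e^{-S^{\rm tr}}dy=d!\,\operatorname{vol}\{S^{\rm tr}\le1\}=d!\lim_{t\to\infty}\frac{V(t)}{t^d}.$$
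Both are determined by the Martin sequence. ∎
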